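# The cell intensity of hyperbolic Poisson hyperplane tessellations below the critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gusakova, Kabluchko and Thäle proved that the cell intensity of the Poisson hyperplane tessellation of $\mathbb H^d$ is an explicit polynomial in the intensity parameter $t$, provided $t\ge t_c=\pi(d-1)$. We extend their formula to the bounded cells at every $t>0$ by identifying the correction term. In the plane we evaluate this term in closed form, and we also find the exact probability that the zero cell is unbounded. In every dimension we show that the correction is asymptotic to $K_d(t_c-t)^3$ as $t\uparrow t_c$, with an explicit constant $K_d>0$.

## 1. Introduction

Let $\mathbb H^d$ be hyperbolic space of curvature $-1$. Normalise the invariant measure $\mu$ on hyperplanes so that those meeting a segment of length $s$ have measure $s$. Let $\eta_t$ be a Poisson process with intensity $(t/\pi)\mu$, as in [9]. Its *cells* are the closures of the components of the complement of its hyperplanes. We write:

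- $\gamma_d(t)$ for the mean number of circumcentres of bounded cells per unit volume, so that $\gamma_1(t)=t/\pi$;
- $\theta_d(t)$ for the probability that the *zero cell* $Z$, the cell containing a fixed point $o$, is unbounded;
- $\omega_m=2\pi^{m/2}/\Gamma(m/2)$ for the area of the unit sphere in $\mathbb R^m$.

In curvature $\kappa<0$ the intensity of bounded cells is $|\kappa|^{d/2}\gamma_d(t/\sqrt{|\kappa|})$, so fixing the curvature loses nothing.

### Known results

For $d\ge2$, one has $\theta_d(t)>0$ if and only if $t<t_c:=\pi(d-1)$. For $d=2$ this is due to Porret-Blanc [12]; see also [1]. In general it is due to Herold [10] and Godland, Kabluchko and Thäle [7] away from $t_c$, and to Bühler, Gusakova and Recke [4] at $t_c$.

The hyperbolic case of the main theorem of Gusakova, Kabluchko and Thäle [9, Theorem 1.1] is

$$
\gamma_d(t)=\Pi_d(t):=\frac{2}{\omega_{d+1}}\sum_{j=0}^{\lfloor d/2\rfloor}\frac{(-1)^j\,t^{d-2j}}{(d-2j)!}\qquad\text{for }t\ge t_c. \tag{1}
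$$

The planar formula goes back to Santaló and Yañez [13], under unproved assumptions. As noted in [4], it also follows from the Euler formula of [2].

Below $t_c$, bounded and unbounded cells coexist. Unbounded cells have no covariant centres [4], so only the bounded cells have an intensity. The Gauss–Bonnet argument of [9] no longer determines it, because unbounded cells carry an unknown share of the faces.

I know of no previous evaluation of $\gamma_d$ or $\theta_d$ on $(0,t_c)$ for any $d\ge2$. The closest results are the critical asymptotics of Bühler and Thäle [5] for the volume of $Z$ when $t\ge t_c$, and the near-critical order-of-magnitude estimates of Tykesson and Calka [14] for visibility in a planar Boolean model.

### New results

Fix a hyperplane $H_0$. A *neck* is a nonempty bounded set $C\cap H_0$, where $C$ is a cell whose parts on the two sides of $H_0$ are both unbounded. Let $N_d(t)$ be the intensity of necks per unit volume of $H_0$. It vanishes for $t\ge\pi(d-1)$.

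**Theorem 1 (all intensities).** For all $d\ge2$ and $t>0$,

$$
\gamma_d(t)=\frac{\omega_d}{\omega_{d+1}}\int_0^t\bigl(\gamma_{d-1}(s)-N_d(s)\bigr)\,ds, \tag{2}
$$

$$
\gamma_d(t)=\Pi_d(t)+\sum_{k=2}^d\frac{\omega_k}{\omega_{d+1}}\int_t^\infty\frac{(t-s)^{d-k}}{(d-k)!}\,N_k(s)\,ds. \tag{3}
$$

**Theorem 2 (exact solution in the plane).** For $0<t<\pi$ we have $N_2(t)=\pi^{-2}(\pi-t)\sin t$, and

$$
\boxed{\;\gamma_2(t)=\frac{t^2-2}{4\pi}+\frac{\sin t+(\pi-t)\cos t}{2\pi^2}\;} \tag{4}
$$

$$
\boxed{\;\theta_2(t)=\frac{\sin t+(\pi-t)\cos t}{\pi}+\sqrt\pi\,\frac{\Gamma\bigl(\frac12+\frac{t}{2\pi}\bigr)}{\Gamma\bigl(\frac{t}{2\pi}\bigr)}\,\sin t\;} \tag{5}
$$

The mean area of the typical bounded cell is $(1-\theta_2(t))/\gamma_2(t)$.

**Theorem 3 (the transition in every dimension).** Let $d\ge2$. Then $\gamma_d(t)>\Pi_d(t)$ for $\pi(d-2)<t<t_c$. As $t\uparrow t_c$,

$$
\gamma_d(t)-\Pi_d(t)\sim\frac{2^{2-d}\,\omega_d}{3\pi^3\,\omega_{d-1}^2}\,(t_c-t)^3,
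\qquad
\theta_d(t)\sim\frac{2^{2-d}\,\omega_d}{\pi\,\omega_{d-1}}\,(t_c-t). \tag{6}
$$

Thus the threshold in (1) is sharp in every dimension, and $\gamma_d$ has a third-order phase transition there. Theorems 2 and 3 evaluate $N_d$ and $\theta_d$ by different methods. For $d=2$ both give the constants $1/(6\pi^2)$ and $1$ in (6). For $d\ge3$, formula (3) is exact, but I do not obtain a closed form for $N_d$ below $t_c$.

## 2. Standard facts

We use the Mecke formula and the Harris–FKG inequality for Poisson processes [11], together with the following facts.

**Cells.** Almost surely $\eta_t$ is locally finite, and the hyperplanes through any point have linearly independent normals. This remains true after adding a fixed hyperplane. Hence the cells are exactly the nonempty intersections of closed half-spaces, one for each hyperplane.

The ideal boundary $\Lambda(C)$ of a cell $C$ is the intersection of the closed ideal boundaries of these half-spaces. By convexity, $C$ is unbounded if and only if $\Lambda(C)\ne\emptyset$.

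**Sections** [9, Sections 3.2 and 5.2]. The trace of $\eta_t$ on a fixed hyperplane is a Poisson hyperplane process in $\mathbb H^{d-1}$ with the same parameter $t$. For Borel sets $B$, Crofton's formula reads

$$
\frac1\pi\int\operatorname{vol}_{d-1}(H\cap B)\,\mu(dH)=\frac{\omega_d}{\omega_{d+1}}\operatorname{vol}_d(B). \tag{7}
$$

**Mass transport** ([2], [9, Section 3.3]). If a measure on $\mathbb H^k\times\mathbb H^k$ is invariant under the diagonal action of the isometries and one marginal is locally finite, then the two marginals are equal. On $\mathbb H^1=\mathbb R$, translation invariance suffices. In particular, the intensity of an invariant family of objects does not depend on which covariant centres are assigned to them.

## 3. Proof of Theorem 1

We add the hyperplanes one at a time. This is the continuum analogue of differentiating the number of clusters per vertex in percolation [8, Chapter 4].

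Take a Poisson process of pairs $(H,s)$ with intensity $\pi^{-1}\mu(dH)\,ds$, and let $\eta_s$ consist of the hyperplanes that have arrived by time $s$. A compact polytope that is a cell at some time is a cell exactly during a half-open time interval. It is *born* when the last of its facet hyperplanes arrives, and it *dies* when a hyperplane first meets its interior.

A *cut* is a triple $(H,s,C)$ such that $H$ arrives at time $s\le t$, $C$ is a cell of $\eta_{s-}$, and $C\cap H$ is nonempty and bounded. Let $C^\pm$ be the two halves of $C$. There are two bijections:

- polytopes born by time $t$ correspond to cuts together with a choice of a bounded half;
- polytopes dead by time $t$ correspond to cuts with both halves bounded.

Centre each cut at the circumcentre of $C\cap H$. By the Mecke formula and (7), cuts have intensity

$$\frac{\omega_d}{\omega_{d+1}}\int_0^t\gamma_{d-1}(s)\,ds.$$

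This is finite, because a ball met by $M$ hyperplanes meets at most $2^M$ cells and $M$ is Poisson. By mass transport, births and deaths therefore have finite intensities and may be counted at the centres of their cuts.

The difference of these two intensities is $\gamma_d(t)$. A cut contributes

$$\mathbf 1\{C^+\text{ bounded}\}+\mathbf 1\{C^-\text{ bounded}\}-\mathbf 1\{\text{both bounded}\}$$

to it. This is $0$ if $C\cap H$ is a neck and $1$ otherwise. The Mecke formula and (7) now give (2).

Put $D_d=\omega_{d+1}(\gamma_d-\Pi_d)$, so that $D_1=0$. Since $\omega_{d+1}\Pi_d'=\omega_d\Pi_{d-1}$, formula (2) shows that $D_d$ is locally absolutely continuous, with

$$D_d'=D_{d-1}-\omega_dN_d\quad\text{a.e.}$$

By (1), $D_d$ vanishes on $[t_c,\infty)$. The sum in (3), multiplied by $\omega_{d+1}$, satisfies the same recursion and also vanishes there. Induction on $d$ proves (3). ∎

## 4. Proof of Theorem 2

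In this section $a=t/\pi\in(0,1)$. In both the half-plane and the disc model, $\mu=|\xi-\zeta|^{-2}d\xi\,d\zeta$ on unordered pairs of ideal endpoints. We write $\hat u(\tau)=\int_0^\infty e^{-\tau l}u(l)\,dl$, use $*$ for convolution on $(0,\infty)$, and write $lu$ for the function $l\mapsto l\,u(l)$.

### 4.1 A covering lemma

Let $\lambda$ be an absolutely continuous measure on $(0,\infty)$ such that

$$u(l)=\exp\int(z-l)_+\,\lambda(dz)$$

is finite for $l>0$ and integrable near $0$. Throw open intervals $(x,x+z)$ with Poisson intensity $dx\,\lambda(dz)$, and let $h(l)$ be the probability that $[0,l]$ is not covered. Let $f(l)$ be the probability that the circle $\mathbb R/l\mathbb Z$ is not covered by the projections of the intervals with $x\in[0,l)$.

**Lemma 4.** For $\tau>0$, we have $\hat h(\tau)\hat u(\tau)=\tau^{-2}$. Moreover, $f*u=lu$ almost everywhere.

The first identity is a form of the renewal description of the uncovered set by Fitzsimmons, Fristedt and Shepp [6]. We prove both together.

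*Proof.* First let $\lambda$ be finite. Put $p_\infty=\exp(-\int z\,\lambda(dz))$ and

$$p(l)=\exp\Bigl(-\int\min(z,l)\,\lambda(dz)\Bigr)=p_\infty u(l).$$

Given $k$ points, classify each interval by the first of these points to the right of its left end. This shows that points $x_1<\dots<x_k$ on the line are all uncovered with probability $p_\infty\prod_i p(x_{i+1}-x_i)$. On the circle, the probability is the product of $p$ over the $k$ cyclic spacings.

Let $V_l$ be the uncovered length. It follows that $\mathbb EV_l^k$ equals $k!\,p_\infty(1*p^{*(k-1)}*1)(l)$ for the segment, and $(k-1)!\,l\,p^{*k}(l)$ for the circle. In both cases the Laplace transform is $k!\,c\,\hat p^{\,k-1}$, with $c=p_\infty\tau^{-2}$ and $c=-\hat p'$ respectively. Thus, for small $\beta>0$,

$$\int_0^\infty e^{-\tau l}\,\mathbb E\bigl(1-e^{-\beta V_l}\bigr)\,dl=\frac{c\beta}{1+\beta\hat p}.$$

Both sides are analytic in $\operatorname{Re}\beta>0$, so we may let $\beta\to\infty$. Almost surely, $V_l>0$ is equivalent to non-covering. Hence $\hat h=1/(\tau^2\hat u)$ and $\hat f=-\hat u'/\hat u$, as required.

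For general $\lambda$, restrict it to $(\delta,\infty)$ and let $\delta\downarrow0$. By compactness the non-covering probabilities decrease to $h$ and $f$, while the corresponding functions $u_\delta$ increase to $u$. The Laplace identities pass to the limit. ∎

### 4.2 Counting necks

Use the upper half-plane, with $H_0$ the imaginary axis. The lines fall into three independent families: those to the right of $H_0$, those to its left, and those crossing it.

Let $\mathcal R^+\subset(0,\infty)$ be the set not covered by the open intervals spanned by the lines on the right. Define $\mathcal R^-\subset(0,\infty)$ in the same way from the reflected lines on the left. Both sets are almost surely Lebesgue-null.

In logarithmic coordinates, Lemma 4 applies with $\lambda(dz)=ae^z(e^z-1)^{-2}dz$. The function $u$ is then

$$u_1(l)=(1-e^{-l})^{-a},\qquad \hat u_1(\tau)=\frac{\Gamma(\tau)\Gamma(1-a)}{\Gamma(\tau+1-a)}. \tag{8}$$

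Therefore

$$\tau\hat h(\tau)=\frac{\Gamma(1-a+\tau)}{\Gamma(1-a)\Gamma(1+\tau)}=\mathbb EX^\tau,\qquad X\sim\operatorname{Beta}(1-a,a). \tag{9}$$

So the first point of $\mathcal R^\pm$ to the right of a given $y>0$ is distributed as $y/X$. This is the classical generalised arcsine law.

Encode the crossing line with endpoints $-x,y$ by the point $(x,y)$. These points form a Poisson process $\Xi$ in the quadrant, with intensity $a(x+y)^{-2}dx\,dy$. Their coordinates are locally finite in $(0,\infty)$ and cut the quadrant into a grid of open rectangles. Call a grid rectangle $(x,x^+)\times(y,y^+)$ *free* if

$$\Xi\subset\bigl((0,x]\times(0,y]\bigr)\cup\bigl([x^+,\infty)\times[y^+,\infty)\bigr).$$

A point $(x',y')$ off the grid lines lies in a free rectangle exactly when no crossing line separates $-x'$ from $y'$. Different free rectangles correspond to different choices of sides of the crossing lines.

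All sections $C\cap H_0$ are bounded. So a cell $C$ gives a neck exactly when $\Lambda(C)$ contains a negative and a positive point. Such a cell lies outside every non-crossing semicircle, and is therefore determined by its sides of the crossing lines. By independence, $\mathcal R^\pm$ contain no grid coordinate. Hence necks correspond bijectively to free rectangles that meet $\mathcal R^-\times\mathcal R^+$.

Fix $x_1<x_2$ and $y_1<y_2$. The box $[x_1,x_2]\times[y_1,y_2]$ lies in a free rectangle exactly when $\Xi$ avoids

$$\{x<x_1,\ y\ge y_1\}\cup\{x_1\le x\le x_2\}\cup\{x>x_2,\ y\le y_2\}.$$

This set has intensity measure

$$a\Bigl(\log\frac{x_1+y_1}{y_1}+\log\frac{x_2}{x_1}+\log\frac{x_2+y_2}{x_2}\Bigr).$$

The expected number of free rectangles containing the box is thus $(1/x_1+1/y_1)^{-a}(x_2+y_2)^{-a}$. Differentiating in all four variables, we find that the free rectangles have intensity

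$$\frac{a(a+1)(xy)^a}{(x+y)^{a+2}}\cdot\frac{a(a+1)}{(x^++y^+)^{a+2}}\qquad\text{on }\{x<x^+,\ y<y^+\}.$$

Let $Y$ be an independent copy of $X$. Integrating the second factor over $x^+>x/X$ and $y^+>y/Y$ gives $(x/X+y/Y)^{-a}$. Centre each neck at $iy\in H_0$, a choice covariant under dilations. Evaluating the density of these centres at $y=1$ gives

$$N_2=a(a+1)\int_0^\infty\frac{x^a}{(1+x)^{a+2}}\;\mathbb E\Bigl(\frac xX+\frac1Y\Bigr)^{-a}dx.$$

Insert the Mellin–Barnes formula

$$(A+B)^{-a}=\frac1{2\pi i}\int_{\operatorname{Re}z=a/2}\frac{\Gamma(z)\Gamma(a-z)}{\Gamma(a)}A^{-z}B^{z-a}\,dz.$$

All integrals converge absolutely. Use the beta moments in (9) and

$$\int_0^\infty \frac{x^{a-z}}{(1+x)^{a+2}}\,dx=\frac{\Gamma(1+a-z)\Gamma(1+z)}{\Gamma(a+2)}.$$

After cancellation,

$$N_2=\frac{1}{\Gamma(a)^2\Gamma(1-a)^2}\cdot\frac1{2\pi i}\int_{\operatorname{Re}z=a/2}\Gamma(z)\Gamma(1-a+z)\Gamma(a-z)\Gamma(1-z)\,dz.$$

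Barnes' first lemma [15, §14.52] states that, on a contour separating the left and right poles,

$$\frac1{2\pi i}\int\prod_{j=1}^2\Gamma(\alpha_j+z)\Gamma(\beta_j-z)\,dz=\frac{\prod_{j,k=1}^2\Gamma(\alpha_j+\beta_k)}{\Gamma(\alpha_1+\alpha_2+\beta_1+\beta_2)}.$$

In our case this value is $\Gamma(a)\Gamma(2-a)$. Hence

$$N_2=\frac{1-a}{\Gamma(a)\Gamma(1-a)}=\frac{(\pi-t)\sin t}{\pi^2}.$$

Formula (2) now gives

$$\gamma_2(t)=\frac12\int_0^t\Bigl(\frac s\pi-\frac{(\pi-s)\sin s}{\pi^2}\Bigr)ds,$$

which is (4).

### 4.3 The probability of an unbounded zero cell

In the disc model centred at $o$, the set $\Lambda(Z)$ is what remains of the circle after removing the shorter open arc spanned by each line. Thus $\theta_2=f(2\pi)$ in Lemma 4, with

$$\lambda(dz)=\frac{a\,\mathbf 1\{z<\pi\}}{4\sin^2(z/2)}\,dz,\qquad u(l)=\Bigl(\sin\frac{\min(l,\pi)}2\Bigr)^{-a}.$$

The function $f$ is continuous at $2\pi$. To see this, rescale the circle of length $l$ to length $2\pi$. The measure $z^{-2}dx\,dz$ is scale invariant, and $(4\sin^2(z/2))^{-1}-z^{-2}$ extends continuously to $0$. So the difference of the two arc intensities tends to $0$ in $L^1$ as $l\to2\pi$. The processes can then be coupled to agree with probability tending to $1$.

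We now solve $f*u=lu$ on $(0,2\pi)$. On this interval put

$$u_0(l)=\sin(l/2)^{-a},\qquad f_0(l)=\frac{\sin((1-a)l/2)}{\sin(l/2)},\qquad w=u_0-u.$$

**Step 1: $f_0*u_0=lu_0$.** By (8) and Gauss's integral for the digamma function, $-\hat u_1'/\hat u_1$ is the Laplace transform of $(1-e^{-(1-a)l})/(1-e^{-l})$. So the convolution of this function with $u_1$ is $lu_1$. With $z=l/2$, this identity reads

$$\int_0^1\frac{\sinh((1-a)zs)}{\sinh(zs)}\Bigl(\frac{\sinh z}{\sinh(z(1-s))}\Bigr)^a ds=1.$$

The left side is analytic in the strip $|\operatorname{Im}z|<\pi$, since $(\sinh z)/z$ has no zeros there. Substituting $z=il/2$ proves the claim.

**Step 2: solving for $f$.** Put

$$g(y)=ay(1+y^2)^{-a/2-1},\qquad J(x)=\int_0^x(x-y)^{a-1}g(y)\,dy.$$

Define $v=0$ on $(0,\pi]$. For $\pi<l<2\pi$, let $x=-\cot(l/2)$ and

$$v(l)=\frac{\sin t}{2\pi}(1+x^2)^{1-a/2}J(x).$$

With $y=-\cot(s/2)$ we have

$$\sin\frac{l-s}2=\frac{x-y}{\sqrt{(1+x^2)(1+y^2)}},\qquad ds=\frac{2\,dy}{1+y^2}.$$

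Since $\Gamma(a)\Gamma(1-a)=\pi/\sin t$, the beta integral gives

$$(v*u_0)(l)=(1+x^2)^{a/2}\,\frac{\sin t}{\pi}\int_0^x\frac{J(y)}{(x-y)^a}\,dy=(1+x^2)^{a/2}\int_0^xg=(1+x^2)^{a/2}-1.$$

Thus $v*u_0=w$ on $(0,2\pi)$. By Step 1,

$$lw=(lv)*u_0+v*(lu_0)=(lv)*u_0+f_0*w.$$

Also $(lv)*w=0$ on $(0,2\pi)$, because both factors vanish on $(0,\pi]$. Therefore

$$(f_0-lv)*u=(f_0-lv)*(u_0-w)=lu_0-lw=lu.$$

Since $u>0$, Titchmarsh's convolution theorem implies that $f=f_0-lv$ almost everywhere on $(0,2\pi)$.

**Step 3: the limit $l\uparrow2\pi$.** Put $G=\sqrt\pi\,\Gamma(\frac{a+1}2)/\Gamma(\frac a2)$ and $g_0(y)=a(1+y)^{-a-1}$. Taking $(x-y)/(1+y)$ as a new variable gives

$$\int_0^x(x-y)^{a-1}g_0(y)\,dy=\frac{x^a}{1+x}.$$

The difference $\phi=g-g_0$ is $O(y^{-a-2})$ at infinity and has integral zero. Integration by parts gives

$$\int_0^\infty y\phi(y)\,dy=\int_0^\infty\bigl((1+y^2)^{-a/2}-(1+y)^{-a}\bigr)dy=\frac{1-G}{1-a}.$$

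The last equality is a beta integral for $a>1$, and extends to $\operatorname{Re}a>0$ by analyticity.

In $\int_0^x(x-y)^{a-1}\phi(y)\,dy$, the range $y>x/2$ contributes $O(x^{-2})$. Also $x^{a-1}\int_0^{x/2}\phi=O(x^{-2})$. What remains is

$$x^{a-2}\int_0^{x/2}x\bigl((1-y/x)^{a-1}-1\bigr)\phi(y)\,dy=x^{a-2}\bigl(1-G+o(1)\bigr),$$

by dominated convergence. Hence $J(x)=x^{a-1}-Gx^{a-2}+o(x^{a-2})$ as $x\to\infty$.

Write $l=2\pi-2\delta$, so that $x=\cot\delta$. As $\delta\downarrow0$,

$$l\,v(l)=\Bigl(x-G-\frac1\pi\Bigr)\sin t+o(1),\qquad f_0(l)=x\sin t+(1-a)\cos t+o(1).$$

Subtracting gives $\theta_2=(1-a)\cos t+(G+1/\pi)\sin t$, which is (5).

Finally, transporting the area of each bounded cell to its centre shows that $\gamma_2$ times the mean area equals $1-\theta_2$. ∎

## 5. Proof of Theorem 3

Put $n=d-1$, $a=t/\pi$ and $\varepsilon=n-a$, and assume $0<\varepsilon\le1/2$. Unless stated otherwise, limits are taken as $\varepsilon\downarrow0$. Implied constants may depend on fixed sets, but not on $\varepsilon$.

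The strategy follows the classical estimate for the survival probability of a nearly critical branching process. An exact scaling identity balances a term linear in a small probability against a quadratic one.

### 5.1 The scaling identity

Use the half-space model $\mathbb R^n\times(0,\infty)$, with $o=(0,1)$. Almost every hyperplane is a hemisphere over an open ball $B(x,s)\subset\mathbb R^n$, and

$$\mu=\frac{n}{\omega_n}\,dx\,\frac{ds}{s^{n+1}}.$$

Invariance under translations and dilations forces this form, and a vertical segment fixes the constant. The balls containing a given point have radius measure $ds/s$.

Let $E_r$ be the set not covered by the balls of radius at most $r$. This is the fractal ball model of [3]. It is stationary and has the law of $rE_1$. Put

$$Q=[0,1]^n,\qquad q=\mathbb P(E_1\text{ hits }Q).$$

If compact sets $A_1,\dots,A_k$ have mutual distances greater than $2r$, then

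$$\mathbb P(E_r\text{ hits every }A_i)=\prod_i\mathbb P(E_r\text{ hits }A_i)=O(q^k). \tag{10}$$

Indeed, no ball of radius at most $r$ meets two of the sets, and each set is covered by finitely many cubes of side $r$.

Let $W=\overline B(0,L)$, with $L>1$, contain the sets under consideration. Let $\mathcal L_r$ be the family of balls of radius greater than $r$ whose boundaries meet $W$. Then

$$\mu(\mathcal L_r)=\int_r^\infty\bigl((1+L/s)^n-(1-L/s)_+^n\bigr)\frac{ds}s<\infty.$$

The balls of radius at most $R$ that contain $W$ have measure $\log R-c_W+o(1)$ as $R\to\infty$, for a constant $c_W$. Let $E^W$ be the set left uncovered by the balls that do not contain $W$. By independence,

$$\nu[A_1,\dots,A_k]:=\lim_{R\to\infty}R^a\,\mathbb P(E_R\text{ hits every }A_i)=e^{ac_W}\,\mathbb P(E^W\text{ hits every }A_i). \tag{11}$$

The first expression shows that $\nu$ is translation invariant, and that dilating all the sets by a factor $s$ multiplies it by $s^a$.

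Divide $2Q$ into closed unit cubes $Q_1,\dots,Q_{2^n}$, and let $S$ be the number of them hit by $E^W$. Then

$$(2^n-2^a)\,\nu[Q]=\sum_i\nu[Q_i]-\nu[2Q]=e^{ac_W}\,\mathbb E(S-1)_+. \tag{12}$$

**Lemma 5.** We have $0<q=O(\varepsilon)$.

*Proof.* Almost surely $\infty\notin\Lambda(Z)$, and hemispheres of radius at most $1$ do not enclose $o$. So $\Lambda(Z)\subset E_1$. Since $\theta_d(t)>0$, stationarity gives $q>0$.

By the Harris–FKG inequality, the right side of (12) is at least $\nu[Q_1,Q_2]\ge e^{-ac_W}\nu[Q]^2$. Thus $\nu[Q]=O(\varepsilon)$. Requiring that no ball of $\mathcal L_1$ is present gives $\nu[Q]\ge e^{ac_W-a\mu(\mathcal L_1)}q$. ∎

### 5.2 Hitting probabilities

Call a compact set *regular* if its boundary is Lebesgue-null. Write $|A|$ for Lebesgue measure.

**Lemma 6.** For fixed $r>0$ and regular $A$,

$$\mathbb P(E_r\text{ hits }A)=qr^{-n}\bigl(|A|+o(1)\bigr).$$

*Proof.* By scaling, assume $r=1$. For fixed $\delta<1$, put $q_\delta=\mathbb P(E_1\text{ hits }\delta Q)$. Let $M^+_\delta(A)$ be the least number of translates of $\delta Q$ covering $A$. Let $M^-_\delta(A)$ be the largest number of disjoint translates contained in $A$.

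Two fixed disjoint compact sets are both hit by $E_1$ with probability $O(q^2)$. This follows from (10), because $E_1\subset E_{r'}$ for $r'<1$. Bonferroni's inequalities give

$$M^-_\delta(A)\,q_\delta-O(q^2)\le\mathbb P(E_1\text{ hits }A)\le M^+_\delta(A)\,q_\delta.$$

Apply this to both $A$ and $Q$. Since $q\to0$, all limit points of $\mathbb P(E_1\text{ hits }A)/q$ lie between $M^-_\delta(A)/M^+_\delta(Q)$ and $M^+_\delta(A)/M^-_\delta(Q)$. Both bounds tend to $|A|$ as $\delta\downarrow0$. ∎

For $k\ge2$, let $m[A_1,\dots,A_k]$ be the expected number of cells $C$ such that $\Lambda(C)$ hits every $A_i$. Put

$$b=\int_0^1\bigl(1-(1-s^2)^{n/2}\bigr)\frac{ds}s,\qquad\rho=e^{-nb}q.$$

**Lemma 7.** For $k\ge2$ disjoint compact sets, $\nu[A_1,\dots,A_k]$ and $m[A_1,\dots,A_k]$ are $O(q^k)$. For disjoint regular sets $A,A'$,

$$\frac{\nu[A]}q\to|A|,\qquad\frac{\nu[A,A']}{q\rho}\to\iint_{A\times A'}\frac{dx\,dy}{|x-y|^n}, \tag{13}$$

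$$\frac{m[A,A']}{\rho^2}\to\iint_{A\times A'}\frac{dx\,dy}{|x-y|^{2n}}, \tag{14}$$

$$\frac{\mathbb P(\Lambda(Z)\text{ hits }A)}{\rho}\to\int_A\frac{dx}{(1+|x|^2)^n}. \tag{15}$$

*Proof.* Fix $r<1$ smaller than half of each distance between the sets.

*Separation measures.* For $|x-y|>2r$ we claim that

$$
\begin{aligned}
\mu\{\text{radius}>r,\text{ separating }x\text{ from }y\}&=2\log(|x-y|/r)+2b,\\
\mu\{\text{radius}>r,\text{ separating }o\text{ from }x\}&=\log\bigl((1+|x|^2)/r\bigr)+b.
\end{aligned}\tag{16}
$$

Replace $x,y$ by $(x,h),(y,h)$ and let $h\downarrow0$. Without the restriction on the radius, the two measures are the hyperbolic distances

$$2\log(|x-y|/h)+o(1)\quad\text{and}\quad\log\bigl((1+|x|^2)/h\bigr)+o(1).$$

For each ideal point we must subtract the hemispheres of radius at most $r$ that enclose the corresponding raised point. They have measure

$$\int_h^r(1-h^2/s^2)^{n/2}\,\frac{ds}s=\log(r/h)-b+o(1).$$

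The remaining hemispheres lie in a fixed family of finite measure, so dominated convergence gives (16).

The balls with radius in $(r,R]$ that contain $x$ have measure $\log(R/r)$. By (16), those containing $x$ or $y$ have measure

$$\log(R/r)+\log(|x-y|/r)+b+o(1)\qquad(R\to\infty). \tag{17}$$

*Conditioning on the large balls.* Let $\eta^*$ be the restriction of the process to $\mathcal L_r$. It is finite and independent of $E_r$. For a choice $\sigma$ of a side of each sphere of $\eta^*$, let $D_\sigma\subset\mathbb R^n$ be the intersection of the chosen closed sides. Let $\mathcal E_\sigma$ be the event that $E_r$ hits every $A_i\cap D_\sigma$. Then:

- $\nu[A_1,\dots,A_k]=e^{ac_W}\mathbb P(\mathcal E_\sigma)$, where $\sigma$ chooses all the outer sides;
- for $k=1$, $\mathbb P(\Lambda(Z)\text{ hits }A_1)=\mathbb P(\mathcal E_\sigma)$, where $\sigma$ chooses the sides of $o$;
- for $k\ge2$, $m[A_1,\dots,A_k]=\mathbb E\sum_\sigma\mathbf 1_{\mathcal E_\sigma}$.

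The first identity is (11). The second holds because a hemisphere whose boundary sphere misses $W$ has $o$ and $W$ on the same side.

For the third, a cell hitting $A_1$ and $A_2$ lies outside all hemispheres of radius at most $r$. It also lies on the side of $W$ of every sphere missing $W$. So it is determined by $\sigma$, and its ideal boundary agrees with $E_r\cap D_\sigma$ inside $W$. Conversely, on $\mathcal E_\sigma$ the intersection of these half-spaces contains a geodesic, and hence is a cell.

Given $\eta^*$, the event $\mathcal E_\sigma$ has probability $O(q^k)$ uniformly, by (10). The number $2^{\#\eta^*}$ of choices $\sigma$ has bounded expectation. This proves the $O(q^k)$ bounds.

If the sets are regular, Lemma 6 gives, for each fixed $\eta^*$ and $\sigma$,

$$q^{-k}\,\mathbb P(\mathcal E_\sigma\mid\eta^*)\to r^{-nk}\prod_i|A_i\cap D_\sigma|.$$

The law of $\eta^*$ has density $(a/n)^{\#\eta^*}e^{\varepsilon\mu(\mathcal L_r)}$ with respect to its law at $a=n$. This density is bounded and tends to $1$. By dominated convergence and Fubini's theorem, each quantity divided by $q^k$ converges to $r^{-nk}$ times an integral over $A_1\times\dots\times A_k$. By (11), (16) and (17) at $a=n$, the integrands are as follows.

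| Quantity | Integrand |
|---|---|
| $\nu[A]$ | $r^n$ |
| $\nu[A,A']$ | $r^{2n}e^{-nb}\lvert x-y\rvert^{-n}$ |
| $m[A,A']$ | $r^{2n}e^{-2nb}\lvert x-y\rvert^{-2n}$ |
| $\mathbb P(\Lambda(Z)\text{ hits }A)$ | $r^ne^{-nb}(1+\lvert x\rvert^2)^{-n}$ |

This proves (13)–(15). ∎

### 5.3 Solving the scaling identity

**Lemma 8.** We have $\rho\sim2\varepsilon/\omega_n$.

*Proof.* Put $I_{ij}=\iint_{Q_i\times Q_j}|x-y|^{-n}dx\,dy$ and $I=\sum_{i<j}I_{ij}$. We first compute $I$. For $\alpha<n$, let $\Phi(\alpha)=\iint_{Q\times Q}|x-y|^{-\alpha}dx\,dy$. Scaling gives

$$2\sum_{i<j}\iint_{Q_i\times Q_j}|x-y|^{-\alpha}dx\,dy=(2^{2n-\alpha}-2^n)\,\Phi(\alpha).$$

Polar coordinates show that $(n-\alpha)\Phi(\alpha)\to\omega_n$ as $\alpha\uparrow n$. Hence $I=2^{n-1}\omega_n\log2$.

We claim that

$$e^{ac_W}\,\mathbb E(S-1)_+\sim q\rho\,I. \tag{18}$$

For the lower bound, shrink each $Q_i$ slightly about its centre, and let $S'$ be the number of shrunken cubes that are hit. Then

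$$(S-1)_+\ge\binom{S'}2-\binom{S'}3.$$

By Lemma 7, the triples contribute $O(q^3)$ and the pairs are given by (13). Letting the amount of shrinking tend to zero gives the lower bound.

For the upper bound, use $(S-1)_+\le\binom S2$. We must estimate $\nu[Q_i,Q_j]$ for cubes that touch. Fix an integer $k_0\ge1$. If $x\in E^W\cap Q_i$ and $y\in E^W\cap Q_j$, then one of three cases occurs.

1. *$x=y$.* The set $Q_i\cap Q_j$ is covered by $O(2^{k(n-1)})$ cubes of side $2^{-k}$. So $\nu[Q_i\cap Q_j]=O(2^{k(n-1-a)})$ for all $k$, and it is zero because $a\ge n-\frac12$.

2. *$2^{-k-1}<|x-y|_\infty\le2^{-k}$ for some $k\ge k_0$.* Then $x$ and $y$ lie in disjoint closed dyadic cubes of side $2^{-k-2}$, within distance $O(2^{-k})$ of each other and of $Q_i\cap Q_j$. There are $O(2^{k(n-1)})$ such pairs of cubes. Up to translation and scaling by $2^{-k}$, they belong to a fixed finite list, so each contributes $O(2^{-ka}q^2)$. The total over $k\ge k_0$ is $O(2^{-k_0/2}q^2)$, uniformly in $k_0$.

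3. *$|x-y|_\infty>2^{-k_0}$.* Then $x$ and $y$ lie in disjoint dyadic subcubes of $Q_i$ and $Q_j$ of side $2^{-k_0-1}$. By (13), these finitely many pairs contribute at most $q\rho\,(I_{ij}+o(1))$.

Letting $\varepsilon\downarrow0$ and then $k_0\to\infty$ proves (18).

By (13), the left side of (12) is asymptotic to $2^n\varepsilon q\log2$. Comparing with (18) and dividing by $q>0$ proves the lemma. ∎

### 5.4 The zero cell

Stereographic projection gives $\int_{\mathbb R^n}(1+|x|^2)^{-n}dx=2^{-n}\omega_{n+1}$, and half of this integral comes from the unit ball. Applying (15) to large balls gives $\liminf\theta_d/\rho\ge2^{-n}\omega_{n+1}$.

Inversion in the unit hemisphere is an isometry fixing $o$. Hence

$$\theta_d\le2\,\mathbb P\bigl(\Lambda(Z)\text{ hits }\overline B(0,1)\bigr),$$

and (15) gives the matching upper bound. By Lemma 8,

$$\theta_d\sim2^{1-n}\frac{\omega_{n+1}}{\omega_n}\,\varepsilon.$$

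Since $\varepsilon=(t_c-t)/\pi$, this is the second assertion of (6).

### 5.5 Necks

Both $m$ and the measure $\ell=|\xi-\zeta|^{-2n}d\xi\,d\zeta$ are Möbius invariant. Two or three disjoint nonempty compact sets cannot cover the ideal sphere, so a point outside them can be sent to $\infty$. Therefore (14) and the bound $m[A_1,A_2,A_3]=O(\rho^3)$ hold for subsets of the ideal sphere $\mathbb S^n$.

Use the Klein model centred at $o$, with $H_0$ the equatorial disc. Let $\Sigma^\pm$ be the two open ideal hemispheres. For $(\xi,\zeta)\in\Sigma^+\times\Sigma^-$, let $c(\xi,\zeta)\in H_0$ be the point where the geodesic $\xi\zeta$ crosses $H_0$.

By invariance, the image of $\ell$ under $c$ is a multiple of volume on $H_0$. We compute the multiple at $o$, where the Klein metric is Euclidean. The chord with direction $u$ and foot point $w\perp u$ has endpoints $w\pm\sqrt{1-|w|^2}\,u$. At $w=0$ we have $d\xi\,d\zeta=2^n\,du\,dw$ and $|\xi-\zeta|=2$. So the multiple is

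$$2^{-n}\int_{\Sigma^+}u_d\,du=\frac{2^{-n}\omega_n}{n}=:\chi.$$

We claim that

$$N_d\sim\chi\rho^2. \tag{19}$$

Since $t>\pi(d-2)$, all sections $C\cap H_0$ are bounded. In particular, a cell meeting $H_0$ has no ideal point on the equator. So $C$ gives a neck exactly when $\Lambda(C)$ meets both $\Sigma^+$ and $\Sigma^-$. For such a cell, let $T(C)$ be the closed $1$-neighbourhood in $H_0$ of the compact set

$$c\bigl((\Lambda(C)\cap\Sigma^+)\times(\Lambda(C)\cap\Sigma^-)\bigr).$$

Spread unit mass from the centre of each neck uniformly over $T(C)$. Mass transport in $H_0$ gives

$$N_d=\mathbb E\sum_{C\text{ giving a neck}}\frac{\mathbf 1\{o\in T(C)\}}{\operatorname{vol}_nT(C)}. \tag{20}$$

Let $V(s)$ be the volume of a ball of radius $s$ in $H_0$. Let $U$ be the preimage under $c$ of the closed hyperbolic unit ball about $o$. Then $\ell(U)=\chi V(1)$, the boundary of $U$ is $\ell$-null, and the closure of $U$ misses the diagonal. Moreover, $o\in T(C)$ exactly when $\Lambda(C)^2$ meets $U$. Fix $\delta>0$.

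*Upper bound.* Cover $U$ by finitely many products $A_i\times A_i'$, each of two disjoint regular sets, with total $\ell$-measure at most $\ell(U)+\delta$. Since $\operatorname{vol}_nT(C)\ge V(1)$, formulas (20) and (14) give

$$\limsup\frac{N_d}{\rho^2}\le\frac{\ell(U)+\delta}{V(1)}.$$

*Lower bound.* Choose finitely many pairwise disjoint products $A_i\times A_i'\subset U$ of small regular sets, with total $\ell$-measure at least $\ell(U)-\delta$. If the sets are small enough, these products have pairwise disjoint open neighbourhoods $O_i\times O_i'\subset\Sigma^+\times\Sigma^-$ whose images under $c$ have diameter at most $\delta$.

Consider the cells whose ideal boundary hits $A_i$ and $A_i'$ but misses the compact set $\mathbb S^n\setminus(O_i\cup O_i')$. Their expected number is $m[A_i,A_i']-O(\rho^3)$. Each of them satisfies $o\in T(C)$ and $\operatorname{vol}_nT(C)\le V(1+\delta)$, and no cell qualifies for two indices $i$. Hence

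$$\liminf\frac{N_d}{\rho^2}\ge\frac{\ell(U)-\delta}{V(1+\delta)}.$$

Letting $\delta\downarrow0$ proves (19). Together with Lemma 8, it gives

$$N_d(t)\sim\frac{2^{2-n}}{n\,\omega_n\,\pi^2}\,(t_c-t)^2. \tag{21}$$

For $\pi(d-2)<t<t_c$, only the term $k=d$ remains in (3), so

$$\gamma_d(t)-\Pi_d(t)=\frac{\omega_d}{\omega_{d+1}}\int_t^{t_c}N_d(s)\,ds.$$

This is strictly positive, because $N_d\ge0$ everywhere and $N_d>0$ just below $t_c$. Integrating (21) and using $\omega_{d+1}=2\pi\omega_n/n$ gives the first assertion of (6). ∎
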